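\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}
\DeclareMathOperator{\spn}{span}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\title{\bf An elementary construction of a nodal solution of the scalar field equation at the second minimax level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Perera and Tintarev that the scalar field equation has a sign-changing eigenfunction at the second minimax level when the potential approaches its limit slowly from below. We minimize over pairs of functions with disjoint supports and then solve a linear equation. No Palais-Smale condition, deformation, degree, or spectral theory is involved, and the integral smallness condition of the original theorem is not needed.
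\end{abstract}

\section{Introduction}

Let $N \ge 2$ and $2 < p < 2^\ast$, where $2^\ast = 2N/(N-2)$ is read as $\infty$ when $N = 2$. This note concerns the eigenvalue problem
\begin{equation} \label{eq}
- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N)
\end{equation}
for a potential such that
\begin{equation} \label{V}
V \in L^\infty(\R^N), \qquad V \ge 0, \qquad \lim_{|x| \to \infty} V(x) = V^\infty > 0.
\end{equation}
Denote the norm of $L^s(\R^N)$ by $|\cdot|_s$, and put
\[
I(u) = \int_{\R^N} |u|^p, \quad J(u) = \int_{\R^N} |\nabla u|^2 + V(x)\, u^2, \quad \M = \set{u \in H^1(\R^N) : I(u) = 1}.
\]
A function $u \in \M$ solves \eqref{eq} exactly when it is a critical point of $J|_\M$ with $J(u) = \lambda$. It is called nodal if neither of the functions $u^\pm = \max \set{\pm u,0}$ is zero.

Let $J^\infty$ be the functional obtained from $J$ on replacing $V$ by $V^\infty$. The ground state levels of the two functionals are
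\[
\lambda_1 := \inf_{u \in \M}\, J(u), \qquad \lambda_1^\infty := \inf_{u \in \M}\, J^\infty(u) > 0.
\]
The second infimum has a positive radial minimizer $w_1^\infty$ (see Berestycki and Lions \cite{BeLi}), which is bounded by a multiple of $e^{- \sqrt{V^\infty}\, |x|}$ (see Gidas et al.\ \cite{GNN}). The first may have no minimizer, since mass can escape to infinity, but it has one if $\lambda_1 < \lambda_1^\infty$ (see Lions \cite{Li}). Its minimizers $w_1 \ge 0$ also decay exponentially (see \cite[Section 1]{PT1}). As in \cite{PT1,PT2}, we let $a_0 \in (0,\sqrt{V^\infty}]$ be an exponent of decay for them, so that
\begin{equation} \label{decay}
w_1(x) \le C\, e^{- a_0\, |x|}, \quad w_1^\infty(x) \le C\, e^{- a_0\, |x|} \quad \forall x \in \R^N.
\end{equation}

The next minimax level is
\[
\lambda_2 := \inf_{\gamma \in \Gamma_2}\, \max_{u \in \gamma(S^1)}\, J(u), \qquad \Gamma_2 = \set{\gamma \in C(S^1,\M) : \gamma \text{ is odd}}.
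\]
Set $W = V^\infty - V$ and $q = p/(p-2)$. Perera and Tintarev found a solution at this level in \cite{PT1}, and a nodal one in \cite[Theorem 1.1]{PT2}, under condition \eqref{slow} below together with
\begin{equation} \label{small}
W \in L^q(\R^N), \qquad |W|_q < (2^{1/q} - 1)\, \lambda_1^\infty.
\end{equation}
Our purpose is to give a simpler proof of the latter theorem. The proof makes no use of \eqref{small}, so we state the result without it.

\begin{theorem} \label{main}
Let $p \in (2,2^\ast)$, let $V$ satisfy \eqref{V}, and suppose that there are $a \in (0,a_0)$ and $c_0 > 0$ with
\begin{equation} \label{slow}
W(x) \ge c_0\, e^{- a\, |x|} \quad \forall x \in \R^N.
\end{equation}
Then $\M$ contains a nodal solution of \eqref{eq} with $\lambda = \lambda_2$.
\end{theorem}

The proof in \cite{PT2} builds a set dual to $\Gamma_2$ from the first two eigenfunctions of a family of weighted linear problems, and then applies a deformation lemma. It relies on the two-sided estimate of $\lambda_2$ in \cite{PT1} and on the Palais-Smale condition, which is derived there from a profile decomposition and Kwong's uniqueness theorem. The other usual route to nodal solutions is minimization on the nodal Nehari set (see Castro et al.\ \cite{CCN}, Bartsch et al.\ \cite{BWW}, and, for Schr\"odinger equations in $\R^N$, Furtado et al.\ \cite{FMM}). That set is not in general a manifold, and its minimizers are commonly shown to be solutions by combining a deformation with a degree or other intersection argument.

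We show instead that
\[
\lambda_2^q = \min \set{J(u)^q + J(v)^q : u, v \in \M,\ uv = 0 \text{ a.e.}}.
\]
The minimum exists because each member of a nearly optimal pair has energy below $\lambda_1^\infty$, and so can be handled as in the ground state problem. One step of inverse iteration then maps the plane spanned by an optimal pair onto a plane in which the intermediate value theorem locates a nodal solution. Apart from the existence of $w_1^\infty$, the bounds \eqref{decay}, and basic properties of Sobolev spaces, we use only the lemma of Brezis and Lieb \cite{BrLi}: if $u_k$ is bounded in $L^p(\R^N)$ and $u_k \to u$ a.e., then $I(u_k) - I(u_k - u) \to I(u)$.

The ingredients have precedents, and our contribution is the way they are combined. Minimization over disjointly supported functions was studied by Conti et al.\ \cite{CTV}, and the quantity $J(u)^q + J(v)^q$ gives upper bounds for $\lambda_2$ in \cite{PT1}. Lemma \ref{limit} is the standard argument going back to \cite{BrLi,Li}. Lemma \ref{strict} uses the test functions of \cite{PT1}, truncated so that they do not interact. The threshold in that lemma has counterparts in Ammann and Humbert \cite{AH} for the Yamabe equation and in De Coster et al.\ \cite{DDGST} for metric graphs. Lemma \ref{loop} is the familiar crossing of the nodal Nehari set, normalized to $\M$. The comparison with a weighted linear problem by the H\"older inequality appears in \cite{PT2}, and together with its equality case in \cite{AH}. Finally, it is classical that inverse iteration lowers the Rayleigh quotient. Coffman \cite{Co} based a minimax theory for Hammerstein equations on this fact, and Bobkov and Galimov \cite{BG} have combined inverse iteration with a balancing of positive and negative parts to approximate higher eigenvalues of the $p$-Laplacian.

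Condition \eqref{small} also drops out of the symmetry breaking result of \cite{PT2}. Let $\lambda_2^\infty$ be the second minimax level of $J^\infty$, and let $\lambda_{2,\, r}^\infty$ be the same level computed with radial functions only. By \cite[Theorem 1.3]{PT1}, if $V$ is radial, satisfies \eqref{V}, and $|W|_q < \lambda_{2,\, r}^\infty - \lambda_2^\infty$, then no nodal solution on $\M$ with $\lambda = \lambda_2$ is radial. Theorem \ref{main} therefore has the following consequence.

\begin{corollary}
In the setting of Theorem \ref{main}, suppose that $V$ is radial and that $|W|_q < \lambda_{2,\, r}^\infty - \lambda_2^\infty$. Then $\M$ contains a nonradial nodal solution of \eqref{eq} with $\lambda = \lambda_2$.
\end{corollary}

The rest of the note is the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{main}}

Integrals are over $\R^N$ unless otherwise indicated, $B_r$ is the open ball of radius $r$ about the origin, and $\widehat{u} = u/|u|_p$ for $u \ne 0$. We equip $H^1(\R^N)$ with
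\[
\langle u,v \rangle = \int \nabla u \cdot \nabla v + V(x)\, uv, \qquad \norm{u}^2 = \langle u,u \rangle = J(u).
\]
This norm is equivalent to the usual one. Indeed, $V$ is bounded and nonnegative, and $V \ge V^\infty/2$ outside some $B_r$, so $J(u)$ controls $\int |\nabla u|^2 + \int_{\R^N \setminus B_r} u^2$. This sum controls $\int_{B_r} u^2$ by the Poincar\'e inequality for $\varphi u$, where $\varphi \in C_0^\infty(B_{2r})$ equals $1$ on $B_r$. Note also that $uv = 0$ a.e.\ implies $\langle u,v \rangle = 0$, since the gradient of a Sobolev function vanishes a.e.\ on its zero set.

\begin{lemma} \label{limit}
If $u_k \in \M$ and $J(u_k) \to c < \lambda_1^\infty$, then a subsequence converges a.e.\ to some $u \in H^1(\R^N) \setminus \set{0}$ with $J(\widehat{u}) \le c$.
\end{lemma}

\begin{proof}
Along a subsequence, $u_k \to u$ weakly in $H^1(\R^N)$, strongly in $L^2_{\rm loc}(\R^N)$, and a.e., and $t := |u|_p \le 1$. Since $W$ is bounded and vanishes at infinity, $\int W\, (u_k - u)^2 \to 0$, so
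\[
J(u_k) = J(u) + J^\infty(u_k - u) + o(1) \ge J(u) + \lambda_1^\infty\, |u_k - u|_p^2 + o(1).
\]
By the Brezis-Lieb lemma and the inequalities $(1 - t^p)^{2/p} \ge 1 - t^p \ge 1 - t^2$, this gives
\[
c \ge J(u) + \lambda_1^\infty\, (1 - t^2).
\]
Since $c < \lambda_1^\infty$, it follows that $t > 0$ and $J(u) \le c\, t^2$.
\end{proof}

By \eqref{slow}, $\lambda_1 \le J(w_1^\infty) < \lambda_1^\infty$. So Lemma \ref{limit}, applied to a nonnegative minimizing sequence, gives a minimizer $w_1 \ge 0$ for $\lambda_1$. It solves \eqref{eq} with $\lambda = \lambda_1$. Now define
\[
\D = \set{(u,v) \in \M \times \M : uv = 0 \text{ a.e.}}, \qquad \Lambda := \inf_{(u,v) \in \D}\, \big(J(u)^q + J(v)^q\big)^{1/q}.
\]

\begin{lemma} \label{strict}
$\Lambda^q < \lambda_1^q + (\lambda_1^\infty)^q$.
\end{lemma}

\begin{proof}
For $R \ge 2$, let $\chi(x) = \min \set{1,(R - |x|)^+}$ and $\varepsilon = e^{-2aR}$, and take $y \in \R^N$ with $|y| = 2R$. The functions
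\[
u = \widehat{\chi w_1}, \qquad v = \widehat{\chi w_1^\infty}(\cdot - y)
\]
form a pair in $\D$. Testing the equation for $w_1$ with $\chi^2 w_1$, we get
\[
J(\chi w_1) = \lambda_1 \int w_1^{p-2}\, (\chi w_1)^2 + \int |\nabla \chi|^2\, w_1^2 \le \lambda_1\, |\chi w_1|_p^2 + O(R^{N-1} e^{-2 a_0 R})
\]
by the H\"older inequality and \eqref{decay}. As $R \to \infty$, the last term is $o(\varepsilon)$ because $a < a_0$, and $|\chi w_1|_p \to 1$. Hence $J(u) \le \lambda_1 + o(\varepsilon)$. The same computation for $w_1^\infty$ gives $J^\infty(v) \le \lambda_1^\infty + o(\varepsilon)$. On the unit ball about $y$ we have $v \ge w_1^\infty(\cdot - y)$, so by \eqref{slow},
\[
J^\infty(v) - J(v) = \int W v^2 \ge c_0\, e^{-a\, (2R+1)} \int_{B_1} (w_1^\infty)^2 = c_1\, \varepsilon,
\]
with $c_1 > 0$ independent of $R$. Therefore
\[
\Lambda^q \le J(u)^q + J(v)^q \le \lambda_1^q + (\lambda_1^\infty)^q - q\, (\lambda_1^\infty)^{q-1}\, c_1\, \varepsilon + o(\varepsilon),
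\]
and it suffices to take $R$ large.
\end{proof}

\begin{lemma} \label{attained}
The infimum $\Lambda$ is attained.
\end{lemma}

\begin{proof}
Take a minimizing sequence $(u_k,v_k) \in \D$ such that $J(u_k) \to \alpha$ and $J(v_k) \to \beta$. Since $\alpha^q + \beta^q = \Lambda^q$ and $\alpha, \beta \ge \lambda_1$, Lemma \ref{strict} forces $\alpha, \beta < \lambda_1^\infty$. By Lemma \ref{limit}, along a subsequence $u_k$ and $v_k$ converge a.e.\ to nonzero functions $u$ and $v$ with $J(\widehat{u}) \le \alpha$ and $J(\widehat{v}) \le \beta$. Then $uv = 0$ a.e., so $(\widehat{u},\widehat{v})$ lies in $\D$ and is a minimizer.
\end{proof}

\begin{lemma} \label{loop}
For each $\gamma \in \Gamma_2$, there is a nodal function $w \in \gamma(S^1)$ with $J(w) \ge \Lambda$. In particular, $\lambda_2 \ge \Lambda$.
\end{lemma}

\begin{proof}
Let $g(u) = I(u)/J(u)$ for $u \ne 0$ and $g(0) = 0$. Since $0 \le g(u) \le C \norm{u}^{p-2}$, the function $g$ is continuous on $H^1(\R^N)$, as are the maps $u \mapsto u^\pm$. Thus $u \mapsto g(u^+) - g(u^-)$ is odd and continuous, and so it vanishes at some $w \in \gamma(S^1)$. The common value of $g(w^\pm)$ is positive since $w \ne 0$. Hence $w$ is nodal and $J(w^\pm) = \kappa\, I(w^\pm)$ for a single constant $\kappa$. Adding these two equations shows that $\kappa = J(w)$. Then $J(\widehat{w^\pm}) = J(w)\, |w^\pm|_p^{p-2}$, and since $(p-2)\, q = p$,
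\[
\Lambda^q \le J(\widehat{w^+})^q + J(\widehat{w^-})^q = J(w)^q\, \big(I(w^+) + I(w^-)\big) = J(w)^q. \qedhere
\]
\end{proof}

It remains to turn an optimal pair into a solution.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(u,v) \in \D$ be a minimizer given by Lemma \ref{attained}, and set
\[
E = \spn \set{u,v}, \qquad \rho = J(u)\, |u|^{p-2} + J(v)\, |v|^{p-2}.
\]
Since $u, v \in \M$ and $uv = 0$ a.e., we have $\dim E = 2$, $|\rho|_q = \Lambda$, and
\begin{equation} \label{plane}
\int \rho\, z^2 = s^2 J(u) + t^2 J(v) = \norm{z}^2 \quad \forall z = su + tv \in E.
\end{equation}
As $1/q + 2/p = 1$, the H\"older inequality and the Riesz representation theorem define a linear map $T : E \to H^1(\R^N)$ by
\begin{equation} \label{T}
\langle Tz,\varphi \rangle = \int \rho\, z\, \varphi \quad \forall \varphi \in H^1(\R^N).
\end{equation}

Let $z \in E$ and $w = Tz$. Taking $\varphi = z$ and using \eqref{plane} gives $\langle w,z \rangle = \norm{z}^2$. Hence $T$ is injective and $\norm{w - z}^2 = \norm{w}^2 - \norm{z}^2$. Taking $\varphi = w$ gives $\int \rho\, zw = \norm{w}^2$. Therefore
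\begin{equation} \label{key}
J(w) + \norm{w - z}^2 = 2 \norm{w}^2 - \norm{z}^2 = \int \rho\, (2zw - z^2) \le \int \rho\, w^2 \le \Lambda\, |w|_p^2,
\end{equation}
where the last step is the H\"older inequality.

Since $T$ is injective, the formula
\[
\gamma(e^{i \theta}) = \frac{T(u \cos \theta + v \sin \theta)}{|T(u \cos \theta + v \sin \theta)|_p}
\]
defines a map $\gamma \in \Gamma_2$ with values in $T(E)$. By \eqref{key}, $J \le \Lambda$ on $\gamma(S^1)$, so $\lambda_2 \le \Lambda$. Lemma \ref{loop} now shows that $\lambda_2 = \Lambda$, and that $\gamma(S^1)$ contains a nodal function $w = Tz$ with $J(w) \ge \Lambda$. For this $w \in \M$, \eqref{key} forces $z = w$ and equality in the H\"older inequality. The latter means that $\rho^q$ is a constant multiple of $|w|^p$, and integration shows that the constant is $\Lambda^q$. Thus $\rho = \lambda_2\, |w|^{p-2}$ a.e., and \eqref{T} reads
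\[
\int \nabla w \cdot \nabla \varphi + V(x)\, w\, \varphi = \lambda_2 \int |w|^{p-2}\, w\, \varphi \quad \forall \varphi \in H^1(\R^N).
\]
So $w$ is the required solution.
\end{proof}

\end{document}
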